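\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,euscript}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{para}[subsection]{}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\EuScript{G}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FO}{FO}

\begin{document}

\title[Classification of weighted forests]
{A short proof of the classification\\ of weighted forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Daigle's classification of
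weighted forests up to blowing-up and blowing-down.
\end{abstract}

\maketitle

All forests in this note are finite, and a \emph{weighted forest} is a forest
with an integer attached to each vertex. A vertex of weight $-1$ with at most
two neighbors can be blown down. This operation and its inverse generate an
equivalence relation (see \ref{Forests}), which records how the dual graph of
a normal crossing divisor changes when points of a smooth surface are blown up.

Daigle \cite[Theorem~8.34]{Dai} classified weighted forests for this relation.
Every forest is equivalent to a pseudo-minimal one. The class of a
pseudo-minimal forest $\GG$ is described by its skeleton $S$ together with a
computable invariant $\bar Q(\GG)$, which takes every value in an explicit set
$\XX(S)/\Aut(S)$. Our purpose is to reprove this theorem. It appears below
as~\ref{Main}, and its refinement for forests with a marked skeleton
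\cite[Theorem~8.32]{Dai} appears as~\ref{Marked}.

The proof rests on two observations. The first is that chains, glued by adding
their end weights, form a monoid in which a pair of zeros is central. A normal
form in this monoid (\ref{NormalForm}) classifies the chains and, at the same
time, tells how the weights of the adjacent branch vertices change. The second
is that a forest which is not pseudo-minimal has one blowing-down that commutes
with all the others. This makes the invariant independent of the choice of a
minimal model (\ref{Models}). As a result we never rearrange a sequence of
blowings-up and blowings-down, and we never construct a graph dominating two
given ones. No outside result is used in the proofs.

\medskip
\noindent\textbf{Acknowledgements.}
The theorems, and the notions needed to state them, are those of \cite{Dai};
the case of chains was published in \cite{DaiLin}. The rules for moving zeros
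are in \cite[4.14, 4.15]{Dai}, and our \ref{Canonical} is a form of
\cite[4.23, 6.8]{Dai}. The original proof passes through an analysis of
shortest sequences of operations, a calculus of determinants and indices of
intersection forms, and an action of a free monoid on the labellings of a
skeleton.

The closest later work is that of Flenner, Kaliman and Zaidenberg, whose
\cite[Corollary~3.33$'$]{FKZc} is essentially the same classification. They
deduce it from a description of all birational transformations between
standard graphs \cite[Section~3]{FKZ}, obtained by means of common dominations
and Zariski's lemma; see also \cite{PZ} for that method. Their results cover
graphs with cycles and factor a given transformation, which we do not attempt.
The existence half of \ref{NormalForm} is a shortened version of their
reduction argument \cite[Theorem~2.15]{FKZ}. The induction in \ref{Models}
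follows the pattern of Newman's lemma \cite{New}, and a diamond of
contractions is already used, under a common domination, in
\cite[Proposition~2.9]{FKZ}.

Absorbing a zero and correcting the weights of branch vertices by continued
fractions are ideas from Neumann's plumbing calculus \cite{Neu}, which concerns
a coarser relation. Both invariants used in \ref{NormalForm} are classical:
see \cite{MGO} for reduced continued fraction expansions in the modular group,
and \cite[Section~2.5]{Ful} for the sum $3n+\sum x_i$ on toric surfaces.

\section{Basic definitions}

\begin{para}\label{Forests}
Weighted forests are considered up to isomorphism. A vertex $e$ of a weighted
forest $\GG$ is \emph{contractible} if it has weight $-1$ and degree at
most~$2$. The \emph{blowing-down} $\GG/e$ is then formed by deleting $e$,
adding $1$ to the weight of each neighbor of $e$, and joining these neighbors
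by an edge if there are two of them. We call $\GG$ a \emph{blowing-up} of
$\GG/e$, and write $\sim$ for the equivalence relation that these operations
generate. (The corresponding operations on general weighted graphs neither
create nor destroy cycles, so nothing is lost by staying among forests.)

A weighted forest without contractible vertices is \emph{minimal}. A
\emph{minimal model} of $\GG$ is a minimal forest reached from $\GG$ by zero or
more blowings-down. Every $\GG$ has at least one.
\end{para}

\begin{para}\label{Sequences}
Let $\Z^*$ be the set of finite sequences of integers, the empty sequence
$\varnothing$ included. We write $X^-$ for $X$ read backwards, commas for
concatenation, and $0^r$ for $r$ consecutive zeros.

To \emph{blow down} a sequence is to delete a term $-1$ and add $1$ to each
adjacent term; the inverse is a blowing-up. These operations generate an
equivalence relation $\sim$ on $\Z^*$. A term is \emph{inner} if it is neither
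first nor last, and an operation is \emph{inner} if the term it deletes or
creates is inner. The inner operations generate an equivalence relation
$\approx$ on nonempty sequences.

The operations on $X$ are exactly what the inner operations on $(0,X,0)$ do to
its inner terms. Hence
\begin{equation}\label{Frame}
X\sim Y\iff (0,X,0)\approx(i,Y,j)\ \text{ for some }i,j\in\Z .
\end{equation}
\end{para}

\section{Skeletons and labellings}

\begin{definition}
A \emph{skeleton} is an unweighted forest $S$ each of whose vertices is a
\emph{leaf} (degree $1$) or a \emph{branch vertex} (degree at least $3$). Let
$B(S)$ be the set of branch vertices and $P(S)$ the set of oriented edges
$\gamma=(u,v)$, and put $\gamma^-=(v,u)$. An edge is \emph{terminal} if at
least one of its ends is a leaf.

A \emph{labelling} of $S$ is a pair $(W,w)$, where $w\in\Z^{B(S)}$ and
$W:P(S)\to\Z^*$ satisfies $W(\gamma^-)=W(\gamma)^-$ for all $\gamma$ and
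$W(\gamma)\ne\varnothing$ for terminal $\gamma$. We write elements of
$\Z^{B(S)}$ as formal sums of vertices, with the convention that \emph{in such
sums a leaf stands for $0$}.
\end{definition}

\begin{para}\label{Dictionary}
A labelling defines a weighted forest $\GG(W,w)$. Give the branch vertices the
weights $w$; subdivide each edge $\gamma=(u,v)$ by vertices whose weights, read
from $u$ to $v$, are the terms of $W(\gamma)$; then erase the leaves of $S$.
The inserted vertices are exactly the vertices of $\GG(W,w)$ of degree at
most~$2$.

The construction has an inverse. Given any weighted forest $\GG$, attach new
leaves to the vertices of degree less than $2$ so as to raise their degree
to~$2$, and then suppress all vertices of degree $2$, recording their weights
on the resulting edges. So $\GG=\GG(W,w)$ for a labelled skeleton $(S,W,w)$
which is unique up to isomorphism. We call $S$ \emph{the skeleton of $\GG$}.
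\end{para}

\begin{definition}
The labelling $(W,w)$ and the forest $\GG(W,w)$ are \emph{pseudo-minimal} if
$W(\gamma)\not\sim\varnothing$ for every terminal edge $\gamma$. Let $\FO^+(S)$
be the set of pseudo-minimal labellings of $S$, and $\FO(S)$ the set of
pseudo-minimal forests with skeleton $S$.
\end{definition}

\begin{para}\label{Moves}
Let $(W,w)\in\FO^+(S)$ and $\gamma=(u,v)\in P(S)$. A \emph{move} along $\gamma$
is an inner blowing-up or blowing-down of the sequence
$\big(w(u),W(\gamma),w(v)\big)$. At a leaf we use the weight $0$ and discard
the new value, and $W(\gamma^-)$ is always changed along with $W(\gamma)$. A
move preserves the $\sim$-class of $W(\gamma)$, so its result is again in
$\FO^+(S)$. We write $(W,w)\sim(W',w')$ if the two labellings are connected by
moves.

The amounts by which inner operations change the end terms of a sequence do not
depend on those terms. So if $(0,W(\gamma),0)\approx(i,Y,j)$, then moves along
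$\gamma$ effect the substitution
\begin{equation}\label{Subst}
W(\gamma)\longmapsto Y,\qquad w\longmapsto w+iu+jv,
\end{equation}
and each single move is a substitution of this kind.
\end{para}

\begin{lemma}\label{MovesAreBlowups}
If $(W,w)\in\FO^+(S)$, then the blowings-down of $\GG(W,w)$ are exactly the
forests $\GG(W',w')$ with $(W',w')$ obtained from $(W,w)$ by one blowing-down
move. In particular, equivalent labellings define equivalent forests.
\end{lemma}

\begin{proof}
The contractible vertices are the terms $-1$ of the sequences $W(\gamma)$. If
$\gamma$ is terminal, such a term is not the whole of $W(\gamma)$, because
$(-1)\sim\varnothing$. So deleting it leaves a labelling of $S$, and the two
operations have the same description.
\end{proof}

\begin{remark}
In \cite{Dai} an element of $\FO^+(S)$ is presented as a pseudo-minimal forest
with a ``skeletal map'', which matches its branch vertices and chains with the
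branch vertices and edges of $S$. Up to isomorphism, such a pair is the
labelling obtained by reading off the weights, and the blowings-up and
blowings-down of pairs are our moves; compare
\cite[Definitions 8.3 and 8.7]{Dai}.
\end{remark}

\section{A monoid of integer sequences}

\begin{para}
Define the product of two nonempty sequences by
$$
(x_0,\dots,x_m)\cdot(y_0,\dots,y_n)
=(x_0,\dots,x_{m-1},\,x_m+y_0,\,y_1,\dots,y_n).
$$
It is associative, with identity $(0)$. An inner blowing-up is the same thing
as the replacement of a factor $(0,0)$ by $(-1,-1,-1)$. So the
$\approx$-classes form a monoid $M$. We write $\cl X$ for the class of $X$, and
we set $z=\cl{0,0,0}$.
\end{para}

\begin{lemma}\label{Central}
The element $z$ is central in $M$. Consequently, for $X,Y\in\Z^*$ and
$a,b\in\Z$,
\begin{equation}\label{Absorb}
\cl{X,a,0,b,Y}=\cl{X,a}\,z\,\cl{b,Y}=z\,\cl{X,a+b,Y}.
\end{equation}
\end{lemma}

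\begin{proof}
The monoid is generated by $\cl{0,0}$, $\cl1$ and $\cl{-1}=\cl1^{-1}$. We have
$z=\cl{0,0}^2$, and $\cl1z=z\cl1$ because
$(1,0,0)\approx(0,-1,-1,0)\approx(0,0,1)$.
\end{proof}

Call a nonempty sequence \emph{reduced} if all its inner terms are at
most~$-2$.

\begin{proposition}\label{NormalForm}
Each element of $M$ is equal to $z^k\cl R$ for a unique integer $k\ge0$ and a
unique reduced sequence $R$.
\end{proposition}

\begin{proof}
\emph{Existence.} By blowing up repeatedly next to the positive inner terms, we
obtain a representative whose inner terms are all at most $0$. We use induction
on the length of such a sequence. If some inner term is $0$, apply
\eqref{Absorb}; the new term $a+b$ is at most $0$ if it is inner. If no inner
term is $0$ but one is $-1$, blow it down; its inner neighbors were negative,
so they remain at most $0$. In both cases the induction hypothesis applies to
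the shorter sequence. If neither case occurs, the sequence is reduced.

\emph{Uniqueness.} To $X=(x_0,\dots,x_n)$ attach an integer and a M\"obius
transformation of $\mathbb{Q}\cup\{\infty\}$:
$$
h(X)=3n+\sum_{i=0}^n x_i,\qquad
f_X(\xi)=x_0-\cfrac{1}{x_1-\cfrac{1}{\ddots-\cfrac{1}{x_n+\xi}}}\ ,
$$
where $f_X(\xi)=x_0+\xi$ if $n=0$. Then $h(X\cdot Y)=h(X)+h(Y)$ and
$f_{X\cdot Y}=f_X\circ f_Y$. Both $(0,0)$ and $(-1,-1,-1)$ have $h=3$ and
$f(\xi)=-1/\xi$, so $h$ and $f$ are defined on $M$. Their values on $z^k\cl R$
are $6k+h(R)$ and $f_R$. It is therefore enough to recover a reduced sequence
$R=(r_0,\dots,r_n)$ from $f_R$.

If $n=0$, then $f_R(\infty)=\infty$ and $r_0=f_R(0)$. If $n\ge1$, then
$R'=(r_1,\dots,r_n)$ is reduced, $f_R=r_0-1/f_{R'}$, and
$$
r_0\le f_R(\infty)<r_0+1 .
$$
Indeed, $f_R(\infty)=r_0$ when $n=1$, and for $n\ge2$ induction shows that
$f_{R'}(\infty)$ is finite and less than $r_1+1\le-1$. Thus $f_R$ tells whether
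$n=0$, it determines $r_0$, and when $n\ge1$ it determines $f_{R'}$. By
induction it determines $R$.
\end{proof}

\begin{definition}
The \emph{canonical sequences} are those of the two forms
$$
(0^{2k},A)\quad(k\ge0)\qquad\text{and}\qquad(0^{2k-1})\quad(k\ge1),
$$
where $A$ is a possibly empty sequence of integers $\le-2$. A canonical
sequence of the second form is called \emph{degenerate}, and so is its
$\sim$-class.
\end{definition}

\begin{corollary}\label{Canonical}
Let $C,C'$ denote canonical sequences and $a,b,a',b'$ integers.
\begin{enumerate}
\item For each $X\in\Z^*$ we can write $\cl{0,X,0}=\cl{a,C,b}$.
\item We have $\cl{a,C,b}=\cl{a',C',b'}$ if and only if $C=C'$ and
$$
\begin{cases}
a+b=a'+b' &\text{if $C$ is degenerate,}\\
(a,b)=(a',b') &\text{otherwise.}
\end{cases}
$$
\item For each $C$ there is a canonical sequence $C^t$ such that
$\cl{a,C^-,b}=\cl{a,C^t,b}$ for all $a,b$.
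\end{enumerate}
In particular, each $\sim$-class in $\Z^*$ contains exactly one canonical
sequence.
\end{corollary}

\begin{proof}
Since $z^k=\cl{0^{2k+1}}$ is central,
$$
\cl{a,0^{2k},A,b}=\cl{a,A,0^{2k},b}=z^k\cl{a,A,b},
\qquad
\cl{a,0^{2k-1},b}=z^k\cl{a+b}.
$$
The right-hand sides run through all the normal forms of \ref{NormalForm}
except the $z^0\cl c$ with $c\in\Z$, and a one-term sequence is alone in its
$\approx$-class. This proves (1) and (2). For (3) take
$(0^{2k},A)^t=(0^{2k},A^-)$, and $C^t=C$ for degenerate $C$. The last assertion
follows from (1), (2) and formula~\eqref{Frame}.
\end{proof}

\begin{corollary}\label{Trivial}
If $X\sim\varnothing$ and $X\ne\varnothing$, then $X$ has a term $-1$, and no
two such terms are adjacent. In particular, minimal forests are pseudo-minimal.
\end{corollary}

\begin{proof}
If $Y\sim\varnothing$, then $\cl{0,Y,0}=\cl{i,j}$ for some $i,j$. By
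\ref{NormalForm} this is not a multiple of $z$, so by \eqref{Absorb} no term of
$Y$ is $0$. Now a positive term can be lowered to $0$ by blowings-up, and two
adjacent terms $-1$ produce a $0$ by a blowing-down. Hence all terms of $X$ are
negative, and no two terms $-1$ are adjacent. If no term were $-1$, then $X$
and $\varnothing$ would be distinct equivalent canonical sequences.
\end{proof}

\begin{remark}
The degenerate classes are the classes ``of determinant zero'' in \cite{Dai}.
To see this, let $d(X)$ be the determinant of the tridiagonal matrix with
diagonal $X$ and entries $1$ next to the diagonal. Pivoting on a term $-1$
shows that a blowing-down only changes the sign of $d$. Moreover
$d(0,0,X)=-d(X)$ and $d(0)=0$, while $d(A)\ne0$ when all terms of $A$ are at
most $-2$, the matrix being negative definite.
\end{remark}

\section{Labellings of a given skeleton}

In this section $S$ is a fixed skeleton.

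\begin{definition}\label{Target}
Let $\Omega(S)$ be the set of maps $\omega$ which assign to each
$\gamma\in P(S)$ a $\sim$-class in $\Z^*$, in such a way that
$\omega(\gamma^-)=\omega(\gamma)^-$ for all $\gamma$ and
$\varnothing\notin\omega(\gamma)$ for terminal $\gamma$. Put
\begin{gather*}
N(S,\omega)=\Z^{B(S)}\big/\operatorname{span}_\Z
\{\,u-v\mid (u,v)\in P(S),\ \omega(u,v)\text{ is degenerate}\,\},\\
\XX(S)=\{\,(\omega,\eta)\mid\omega\in\Omega(S),\ \eta\in N(S,\omega)\,\},
\end{gather*}
recalling that leaves stand for $0$. The class of $w$ in $N(S,\omega)$ is
written $[w]$. Concretely, delete the nondegenerate edges from $S$; then $[w]$
records the sum of $w$ over each remaining component that contains no leaf
of~$S$. The group $\Aut(S)$ acts on $\FO^+(S)$ and on $\XX(S)$ by transport of
structure.
\end{definition}

\begin{definition}\label{DefQ}
Let $(W,w)\in\FO^+(S)$, and let $\omega(\gamma)$ be the $\sim$-class of
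$W(\gamma)$. For $\gamma=(u,v)$, write $\cl{0,W(\gamma),0}=\cl{a,C,b}$ with $C$
canonical, and set
$$
c_\gamma=[au+bv]\in N(S,\omega).
$$
By \ref{Canonical}(2), $c_\gamma$ does not depend on the choice of $a$ and $b$.
Reversal gives $\cl{0,W(\gamma^-),0}=\cl{b,C^-,a}=\cl{b,C^t,a}$, so
$c_{\gamma^-}=c_\gamma$. Summing over the unoriented edges of $S$, we define
$$
Q(W,w)=\Big(\omega,\ [w]+\sum c_\gamma\Big)\in\XX(S).
$$
As it depends on no choices, $Q$ is $\Aut(S)$-equivariant.
\end{definition}

Call a labelling \emph{canonical} if each edge has an orientation $\gamma$ for
which $W(\gamma)$ is a canonical sequence.

\begin{theorem}\label{Marked}
The map $Q:\FO^+(S)\to\XX(S)$ is surjective, and it is the only map with the
following two properties.
\begin{enumerate}
\item[(a)] $(W,w)\sim(W',w')$ if and only if $Q(W,w)=Q(W',w')$.
\item[(b)] If $(W,w)$ is canonical, then $Q(W,w)=(\omega,[w])$, where
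$\omega(\gamma)$ is the class of $W(\gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a canonical labelling every $c_\gamma$ is zero, which gives (b). Fix an
orientation of each edge. Any $\omega\in\Omega(S)$ is represented by a unique
$W$ that is canonical along these orientations, so (b) gives surjectivity.

A move is a substitution \eqref{Subst}, and it preserves $\omega$. If
$\cl{i,Y,j}=\cl{0,W(\gamma),0}=\cl{a,C,b}$, then multiplying by $\cl{-i}$ on
the left and by $\cl{-j}$ on the right gives $\cl{0,Y,0}=\cl{a-i,C,b-j}$. So
$c_\gamma$ loses $[iu+jv]$, which is what $[w]$ gains. Hence moves
preserve~$Q$.

Conversely, suppose that $Q(W,w)=Q(W',w')$. By \ref{Canonical}(1) and
\eqref{Subst}, we may assume that both labellings are canonical along the fixed
orientations. Then $W=W'$, and $[w]=[w']$ by (b). Thus $w'-w$ is a sum of terms
$i(u-v)$, with $i\in\Z$ and $C=W(u,v)$ degenerate. For such a $C$ we have
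$\cl{0,C,0}=\cl{i,C,-i}$, so \eqref{Subst} adds $i(u-v)$ to $w$ without
changing $W$. This proves (a).

We have just seen that every element of $\FO^+(S)$ is equivalent to a canonical
one, so (a) and (b) determine $Q$.
\end{proof}

\section{Classification of weighted forests}

By \ref{Dictionary}, the fibers of the surjection $\FO^+(S)\to\FO(S)$,
$(W,w)\mapsto\GG(W,w)$, are the orbits of $\Aut(S)$. Since $Q$ is equivariant,
there is a unique map
$$
\bar Q:\FO(S)\longrightarrow\XX(S)/\Aut(S)
$$
which sends each $\GG(W,w)$ to the orbit of $Q(W,w)$.

\begin{theorem}[Daigle]\label{Main}
Two pseudo-minimal forests can be equivalent only if their skeletons are
isomorphic. For every skeleton $S$ the map $\bar Q$ is surjective, and for all
$\GG,\GG'\in\FO(S)$,
$$
\GG\sim\GG'\iff\bar Q(\GG)=\bar Q(\GG').
$$
\end{theorem}

Choose one skeleton in each isomorphism class, and put
$I(\GG)=(S,\bar Q(\GG))$ for $\GG\in\FO(S)$. By \ref{Trivial}, $I$ is defined
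on all minimal forests. One more lemma is needed.

\begin{lemma}\label{Models}
All minimal models of a weighted forest $\GG$ have the same value of $I$. If
$\GG$ is pseudo-minimal, this value is $I(\GG)$.
\end{lemma}

\begin{proof}
By \ref{MovesAreBlowups} and \ref{Marked}, a blowing-down of a pseudo-minimal
forest is pseudo-minimal and has the same value of $I$. This settles the case
where $\GG$ is pseudo-minimal.

In general we use induction on the number of vertices. If $\GG=\GG(W,w)$ is not
pseudo-minimal, some $W(\gamma)$ is nonempty and equivalent to $\varnothing$.
By \ref{Trivial} it has a term $-1$, which is a contractible vertex $g$ of
$\GG$. No neighbor of $g$ is contractible: each is either a branch vertex or an
adjacent term of $W(\gamma)$, and the latter is not $-1$ by \ref{Trivial}.

Any minimal model of $\GG$ is a minimal model of $\GG/e$ for some contractible
vertex $e$. If $e\ne g$, then $e$ and $g$ are not adjacent, so blowing down one
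of them changes neither the weight nor the neighbors of the other, and
$$
(\GG/e)/g=(\GG/g)/e .
$$
Thus, for every $e$, the forests $\GG/e$ and $\GG/g$ have a minimal model in
common. By the induction hypothesis, $I$ takes a single value on the minimal
models of $\GG/e$, and this is its value on those of $\GG/g$.
\end{proof}

\begin{proof}[Proof of \ref{Main}]
By \ref{Models} we may extend $I$ to all weighted forests by evaluating it on
any minimal model. A minimal model of $\GG/e$ is also one of $\GG$, so
$I(\GG)=I(\GG/e)$. Hence $I$ is constant on equivalence classes, which proves
the first assertion and the implication ``$\Rightarrow$''.

If $\bar Q(\GG)=\bar Q(\GG')$, then by equivariance $\GG$ and $\GG'$ are
defined by labellings of $S$ with the same value of $Q$. So $\GG\sim\GG'$ by
\ref{Marked} and \ref{MovesAreBlowups}. Finally, $\bar Q$ is surjective because
$Q$ is.
\end{proof}

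Every step is effective, so we also recover the algorithm of \cite{Dai}.

\begin{problem}
Test two given weighted forests for equivalence.
\end{problem}

\noindent\textbf{Solution.}
\begin{enumerate}
\item Replace each forest by any minimal model, and read off the labelled
skeletons $(S,W,w)$ and $(S',W',w')$ as in \ref{Dictionary}.
\item For each edge, find $C$, $a$ and $b$ as in \ref{DefQ} by the reduction in
the proof of \ref{NormalForm}. This gives $Q(W,w)$ and $Q(W',w')$.
\item The forests are equivalent exactly when one of the finitely many
isomorphisms $S\to S'$ carries $Q(W,w)$ to $Q(W',w')$. To check this, compare
the canonical sequences and the sums described in \ref{Target}.
\end{enumerate}

\end{document}
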